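\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsfonts,latexsym}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{conjecture}[lemma]{Conjecture}
\def\ex{{\rm ex}}
\def\Grr{{\mathbb G}_{r\times r}}
\def\Gthree{{\mathbb G}_{3\times 3}}
\def\cF{{\mathcal F}}
\def\cP{{\mathcal P}}
\def\Prob{{\mathbb P}}
\def\qed{\unskip\nobreak\hfill$\Box$\medskip}

\title{The Tur\'an Number of the Grid in Uniform Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $r\times r$ grid $\Grr$ is the $r$-uniform hypergraph formed by the rows and
the columns of a square array. F\"uredi and Ruszink\'o asked for the order of
magnitude of its Tur\'an number, and placed it between $\Omega(n^{r-1})$ and
$O(n^{r-\delta})$ with $\delta=r^{-r+1}$.

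We show that neither bound is the truth. For an absolute constant $C$ and every $r\ge 2$,
$$\Omega\big(n^{r-1+2/(3r-2)}\big)\le \ex(n,\Grr)\le O\big(n^{r-r^{-C}}\big).$$
When $r$ is a power of two the upper bound is $O(n^{r-1/r})$, and for triple systems
the exponent lies between $7/3$ and $11/4$. We also prove the first assertion of their
conjecture on $A_6$-free sets of integers. The exact order of magnitude remains open.
\end{abstract}

\section{Grids, exponents, and sets of integers}

This section recalls the problem, states the results and compares them with earlier
work. Section~2 develops two tools, an embedding theorem based on conditionally
independent copies and a layered construction of Latin squares. The theorems are
proved in Section~3.

\subsection{Avoiding grids in arbitrary hypergraphs}

An {\em $r$-graph} is a family of $r$-element sets, called edges. The {\em Tur\'an number}
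$\ex(n,H)$ is the maximum size of an $r$-graph on $[n]:=\{1,\dots,n\}$ having no copy of $H$.
Constants hidden in $O(\cdot)$ and $\Omega(\cdot)$ may depend on the forbidden hypergraph.

\begin{definition}
The {\em grid} $\Grr$ has $r$ pairwise disjoint edges called rows and $r$ pairwise
disjoint edges called columns, all of size $r$. Every row meets every column in exactly one vertex.
\end{definition}

F\"uredi and Ruszink\'o~\cite{FR} considered all combinations of three forbidden
configurations: the grid, the triangle, and two edges with at least two common vertices.
The widest gap was left when the grid alone is forbidden. There they had
\begin{equation}\label{eq:old}
 \Omega(n^{r-1})\le \ex(n,\Grr)\le O(n^{r-\delta}),\qquad \delta=r^{-r+1}.
\end{equation}
The lower bound comes from the edges meeting a fixed $(r-1)$-set, and the upper bound is
Erd\H os' theorem on complete $r$-partite $r$-graphs~\cite{E}. They posed the problem of
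finding the order of magnitude, and expected it to be much nearer the lower bound.

Our main result replaces the superexponentially small $\delta$ by a polynomially small one.

\begin{theorem}\label{th:main}
There is an absolute constant $C$ such that for every $r\ge 2$
$$\ex(n,\Grr)=O\big(n^{r-r^{-C}}\big).$$
If $r$ is a power of two, then
\begin{equation}\label{eq:two}
 \ex(n,\Grr)=O\big(n^{r-1/r}\big).
\end{equation}
\end{theorem}

The proof is given in Sections~\ref{ss:two} and~\ref{ss:all}. For $r=2$ the grid is the
four-cycle, and (\ref{eq:two}) is sharp. Our value of $C$ is large, and we have not tried to reduce it.

On the other side, a simple construction beats the lower bound in (\ref{eq:old}) by a power of $n$.
Let $g_r(n)$ denote the maximum number of edges of an $n$-vertex graph with no cycle of length at most $2r$.

\begin{theorem}\label{th:lower}
For every $r\ge 2$ we have $\ex(n,\Grr)\ge \lfloor n/r\rfloor^{r-2}g_r(\lfloor n/r\rfloor)$. Consequently
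$$\ex(n,\Grr)=\Omega\big(n^{r-1+2/(3r-2)}\big),$$
and $\ex(n,\Grr)=\Omega(n^{r-1+1/r})$ for $r=2,3,5$.
\end{theorem}

The smallest open case needs a separate argument, see Section~\ref{ss:three}.

\begin{theorem}\label{th:three}
$\Omega(n^{7/3})\le \ex(n,\Gthree)\le O(n^{11/4})$.
\end{theorem}

\subsection{Earlier work}

Later research has concentrated on {\em linear} hypergraphs, in which two edges share at
most one vertex. Gishboliner and Shapira~\cite{GS} found linear grid-free triple systems with
$\Omega(n^2)$ edges, see also Solymosi~\cite{So} and Pohoata~\cite{P}. Kong, Shangguan and
Wang~\cite{KSW} recently avoided grids and triangles together with $n^{2-o(1)}$ triples.

We know of no previous work on the unrestricted problem itself. The general bounds for sparse
partite hypergraphs due to Fox, Sankar, Simkin, Tidor and Zhou~\cite{FSSTZ} save a power of $n$
which, for the grid, is at most exponentially small in $r$. One difficulty is that the grid lacks the
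reflection symmetry needed for a direct use of the Cauchy--Schwarz inequality. Indeed,
Conlon, Lee and Versteegen~\cite{CLV} showed that for odd $r$ it is not a positive hypergraph.

We therefore place the grid inside a larger hypergraph built by repeated doubling. Doubling by
conditionally independent copies is an established method. It is the copy lemma of Zhang and
Yeung~\cite{ZY}, and it was used for counting homomorphisms by Szegedy~\cite{Sz} and by Conlon and
Lee~\cite{CL}. Janzer and Sudakov~\cite{JS} derived Tur\'an bounds from reflections, and the last step in
Section~\ref{ss:three} is a form of dependent random choice~\cite{FS}. The points added here are
a vertex-by-vertex account of the cost of doubling (Theorem~\ref{th:cut}), and the fact that the grid can
be reached in $O(\log r)$ doublings for {\em every} $r$.
Adding free coordinates to an extremal graph, as in Theorem~\ref{th:lower}, is a standard device.

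\subsection{A problem on sets of integers}

The study of $3\times3$ grids in~\cite{FR} led to the following patterns. A set of integers is
{\em $A_6$-free} if it has no subset $\{x\pm a,\ x\pm b,\ x\pm(a+b)\}$ with distinct $a,b>0$.
It is {\em $A_4$-free} if it has no subset $\{x\pm a,\ x\pm 2a\}$ with $a>0$.
The random method gives $A_6$-free subsets of $[n]$ of size $\Omega(n^{3/5})$. F\"uredi and
Ruszink\'o conjectured that the exponent can be increased, and suggested that it might even be $1-o(1)$.
We confirm the first statement.

\begin{theorem}\label{th:A6}
There is a subset of $[n]$ of size $\Omega(n^{2/3})$ which is $A_6$-free, $A_4$-free, and contains no
three-term arithmetic progression.
\end{theorem}

\subsection{What remains open}

These results fall short of a solution of the problem in~\cite{FR}: the upper and lower exponents
differ for every $r\ge 3$. Nor do we settle the conjecture in~\cite{FR} that linear grid-free triple
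systems can have $(1/6-o(1))n^2$ edges.

\section{Tools from probability and Latin squares}

\subsection{Two lemmas on conditional densities}

Let $x=(x_v)_{v\in V}$ be a random vector with coordinates in $[n]$. For $S\subseteq V$ let
$\mu(x_S)$ be the probability of the value that $x_S$ actually takes. This is a positive random
variable. For disjoint $S,T\subseteq V$ put
$$\mu(x_S\mid x_T):=\frac{\mu(x_{S\cup T})}{\mu(x_T)},\qquad
  \rho(x_S\mid x_T):=n^{|S|}\mu(x_S\mid x_T),$$
and omit the condition when $T=\emptyset$. We write $x_{-v}$ for $x_{V\setminus\{v\}}$.

For positive random variables, $Y\preceq Z$ means the following. For every $\varepsilon>0$ there is a
constant $C_\varepsilon$ with $\Prob(Y>C_\varepsilon Z)\le\varepsilon$, where $C_\varepsilon$ depends neither on
$n$ nor on the hypergraph in which we seek a copy. This relation is transitive, and two such
inequalities can be multiplied. We shall combine only a bounded number of them.

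\begin{lemma}\label{le:density}
{\rm (a)} $\nu(x_S)\preceq\mu(x_S)$ for every probability distribution $\nu$ on $[n]^S$.

\noindent
{\rm (b)} If $T\subseteq T'$ and $S\cap T'=\emptyset$, then
$1\preceq\rho(x_S\mid x_T)\preceq\rho(x_S\mid x_{T'})$.

\noindent
{\rm (c)} If $\rho(x_v\mid x_{-v})\preceq M$ for a number $M$, then for all $u\ne v$ and $\varepsilon>0$
we have $\Prob(x_u=x_v)\le\varepsilon+C_\varepsilon M/n$.
\end{lemma}

\noindent{\bf Proof.}\quad
The expectation of $\nu(x_S)/\mu(x_S)$ is at most 1, so (a) is Markov's inequality.
To get (b), apply (a) to the distribution $\mu(x_T)n^{-|S|}$ on $[n]^{S\cup T}$ and to the distribution
$\mu(x_{T'})\mu(x_S\mid x_T)$ on $[n]^{S\cup T'}$.
For (c), fix $x_{-v}$. This fixes $x_u$, so the conditional probability that both $x_v=x_u$ and
$\mu(x_v\mid x_{-v})\le C_\varepsilon M/n$ is at most $C_\varepsilon M/n$. The latter inequality fails with
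total probability at most $\varepsilon$. \qed

Split a random vector into two parts, $(s,a)$. A {\em copy of $a$ over $s$} is a random vector $b$ such that
$(s,b)$ has the same distribution as $(s,a)$, and $a,b$ are conditionally independent given $s$. Thus
$\mu(s,a,b)=\mu(s,a)\mu(s,b)/\mu(s)$.

\begin{lemma}\label{le:copy}
Suppose that $\rho(x_v\mid x_{-v})\preceq M_v$ for every coordinate $v$ of $x=(s,a)$, and let $b$ be a copy
of $a$ over $s$. Consider the density of one coordinate of $(s,a,b)$ given all the others.
It is $\preceq M_v$ for the coordinates $a_v$ and $b_v$, and it is $\preceq M_v^2$ for the coordinate $s_v$.
\end{lemma}

\noindent{\bf Proof.}\quad
Conditional independence gives $\rho(a_v\mid s,a_{-v},b)=\rho(a_v\mid s,a_{-v})\preceq M_v$, and the same holds for $b_v$.

Now write $s=(s_v,t)$, and consider the probability distribution $\nu(t,a,b):=\mu(t,a)\mu(t,b)/\mu(t)$. Then
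$$
 \rho(s_v\mid t,a,b)=\frac{n\,\mu(s,a)\mu(s,b)}{\mu(s)\,\mu(t,a,b)}
 =\frac{\rho(s_v\mid t,a)\,\rho(s_v\mid t,b)}{\rho(s_v\mid t)}\cdot\frac{\nu(t,a,b)}{\mu(t,a,b)}.
$$
The two densities in the numerator are $\preceq M_v$. By Lemma~\ref{le:density}(b) we have
$1\preceq\rho(s_v\mid t)$, and by Lemma~\ref{le:density}(a) the last fraction is $\preceq 1$. \qed

\subsection{Patterns and cuts}

\begin{definition}
A {\em pattern} on a finite set $E$ is a sequence $\cP=(\cP_1,\dots,\cP_r)$ of partitions of $E$.
Its {\em vertices of colour $g$} are the blocks of $\cP_g$. Blocks of different colours count as different
vertices. Each $e\in E$ defines an edge, consisting of the $r$ blocks that contain $e$, and these edges form
the $r$-graph $H(\cP)$.
\end{definition}

In the {\em trivial} pattern every partition has a single block, so $H(\cP)$ is one edge.
A {\em cut} is specified by a set $X\subseteq E$ and a set $A$ of vertices. It replaces each block $B\in A$ by
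those of $B\cap X$ and $B\setminus X$ that are non-empty. The vertices outside $A$ are left alone, and are
called {\em fixed}.

We attach weights to the vertices along a sequence of cuts. In the trivial pattern all weights are 1.
In a cut, the pieces of a vertex of $A$ inherit its weight, and the weight of every fixed vertex is doubled.

\begin{theorem}\label{th:cut}
Suppose that $\cP$ is obtained from the trivial pattern by a sequence of cuts, and all its vertices have
weight at most $w$. Then $\ex(n,H(\cP))=O(n^{r-1/w})$.
\end{theorem}

\noindent{\bf Proof.}\quad
Let $\cF$ be a non-empty $r$-graph on $[n]$ and put $K:=n^r/(r!\,|\cF|)\ge1$. A {\em homomorphism} assigns an
element of $[n]$ to each vertex of a pattern so that every edge is mapped onto a member of $\cF$.
We claim that each pattern in the sequence has a random homomorphism $x$ such that
\begin{equation}\label{eq:inv}
 \rho(x_v\mid x_{-v})\preceq K^{w(v)}\quad\mbox{for every vertex $v$,}
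\end{equation}
where $w(v)$ is the weight of $v$.

For the trivial pattern take a uniformly random ordered member of $\cF$. Then $\rho(x)=K$, so
$\rho(x_v\mid x_{-v})=K/\rho(x_{-v})\preceq K$ by Lemma~\ref{le:density}(b).

Consider next a cut $(X,A)$. Write the current homomorphism as $(s,a)$, where $a$ lists the images of the
vertices in $A$, and let $b$ be a copy of $a$ over $s$. Map the fixed vertices according to $s$.
For $B\in A$, map $B\cap X$ to $a_B$ and $B\setminus X$ to $b_B$. The edge of an element $e\in X$ has the same
image as under $(s,a)$, and the edge of an element $e\notin X$ has the same image as under $(s,b)$.
Hence this is a homomorphism of the new pattern. Lemma~\ref{le:copy} gives (\ref{eq:inv}) with the new weights.
The coordinates belonging to empty pieces are discarded, which preserves (\ref{eq:inv}) by
Lemma~\ref{le:density}(b). This proves the claim.

Let $\cP$ have $q$ vertices and put $\varepsilon:=1/q^2$. By (\ref{eq:inv}) and Lemma~\ref{le:density}(c), two given
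vertices have the same image with probability at most $\varepsilon+C_\varepsilon K^w/n$. If $|\cF|\ge C'n^{r-1/w}$ with
$C'$ large enough, this is at most $2\varepsilon$. Since ${q\choose 2}2\varepsilon<1$, the homomorphism is injective with
positive probability. \qed

\subsection{Latin squares built in layers}\label{ss:latin}

Every Latin square of order $r$ describes an $r$-partition of $\Grr$: the vertices are the cells, and
the colours are the symbols. We are free to choose the square, and we need one which can be approached in
small steps.

A {\em transversal} is a set of cells containing exactly one cell from each row, each column and each symbol.
A {\em marked square} is a Latin square together with three pairwise disjoint transversals $T_1,T_2,T_3$.
Any square with an orthogonal mate splits into disjoint transversals. Such squares exist for every
order other than 2 and 6~\cite{BSP}, so marked squares exist for the orders $3,4,5$ and for all orders at least 7.

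The {\em lines} of a marked square $L$ are its rows, its columns, and $T_1,T_2,T_3$. They form the set $E(L)$.
The {\em roles} of $L$ are its symbols and three further objects $\tau_1,\tau_2,\tau_3$. Each role defines a
partition of $E(L)$.
\begin{itemize}
\item For a symbol $s$ there is one block for each cell containing $s$. It consists of all lines through that cell.
\item For $\tau_i$ there is one block for each cell of $T_i$, consisting of the row and the column of that cell.
There is also the block $\{T_1,T_2,T_3\}$.
\end{itemize}
Every block has two or three elements, and contains at most one row and at most one column.

\begin{lemma}\label{le:layer}
Let $L'$ be a marked square of order $r'$ and let $j\in\{3,4,5\}$. There are a marked square $L$ of order $3r'+j$,
a map $\pi$ sending lines of $L$ to lines of $L'$ and roles of $L$ to roles of $L'$, and a labelling of $E(L)$
with at most $19$ labels, such that

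\noindent
{\rm (L1)}\ $\pi$ maps every block of a role $g$ into a block of the role $\pi(g)$;

\noindent
{\rm (L2)}\ for every block $\beta'$ of $L'$, the lines in $\pi^{-1}(\beta')$ have distinct labels.
\end{lemma}

\noindent{\bf Proof.}\quad
We use a direct product followed by the classical prolongation. The product of $L'$ with $Z_3$ has rows
$(u,a)$ and columns $(v,b)$, where $a,b\in Z_3$. Their common cell contains $(L'(u,v),a+b)$.
For $i\in[3]$ and $c\in Z_3$, the cells with $(u,v)\in T_i$ and $b-a=c$ form a transversal, which we say lies
{\em over} $T_i$. These nine transversals are disjoint. Select $j+3$ of them and call them
$U_1,\dots,U_j,W_1,W_2,W_3$.

Add new rows $R_1,\dots,R_j$, new columns $C_1,\dots,C_j$ and new symbols $\infty_1,\dots,\infty_j$.
For each cell $(x,y)\in U_k$, write its symbol into the cells $(x,C_k)$ and $(R_k,y)$, and write $\infty_k$ into $(x,y)$.
Fill the $j\times j$ corner with a marked square on the new symbols, with transversals $Q_1,Q_2,Q_3$.
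The result is a Latin square $L$, and we mark the three transversals $W_l\cup Q_l$.

Let $\pi$ send the rows $(u,a)$, the columns $(v,b)$ and the symbols $(s,c)$ to their first coordinates.
If $U_k$ lies over $T_i$, it sends $R_k$ and $C_k$ to $T_i$, and $\infty_k$ to $\tau_i$.
If $W_l$ lies over $T_i$, it sends the line $W_l\cup Q_l$ to $T_i$, and the role $\tau_l$ of $L$ to $\tau_i$.

We check (L1) for the three kinds of roles.
\begin{itemize}
\item A cell containing $(s,c)$ is either an unchanged cell $(x,y)$ of the product, or one of the cells $(x,C_k)$,
$(R_k,y)$ filled from some $(x,y)\in U_k$. In each case all lines through it are mapped to lines through the cell
$(\pi(x),\pi(y))$ of $L'$, and this cell contains $s$.
\item A cell containing $\infty_k$ lies either in $U_k$ or in the corner. In the first case only a row and a column
pass through it, and they are mapped to a block of $\pi(\infty_k)$. In the second case its lines are mapped into $\{T_1,T_2,T_3\}$.
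\item The blocks of $\tau_l$ coming from $W_l$ are mapped to blocks of $\pi(\tau_l)$. Its other blocks are mapped into
$\{T_1,T_2,T_3\}$.
\end{itemize}

Finally, give the row $(u,a)$ the label $({\rm row},a)$ and the column $(v,b)$ the label $({\rm column},b)$. Each of the remaining
$2j+3\le13$ lines gets a label of its own. A block of $L'$ has at most one row and one column, so (L2) holds. \qed

\section{Constructions and embeddings}

\subsection{Grid-free systems from graphs, the proof of Theorem~\ref{th:lower}}

Put $m:=\lfloor n/r\rfloor$ and take disjoint $m$-sets $V_1,\dots,V_r$. Let $\Gamma$ be a bipartite graph between
$V_1$ and $V_2$ with at least $g_r(m)$ edges and no cycle of length at most $2r$. The bipartite double cover of
an extremal graph will do. Let $\cF$ consist of all sets $\{x_1,\dots,x_r\}$ with $x_i\in V_i$ and $x_1x_2\in\Gamma$.
Then $|\cF|\ge m^{r-2}g_r(m)$.

Suppose that $\cF$ contains a grid. It has $2r$ vertices in $V_1\cup V_2$. The traces of its rows form a perfect
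matching of $\Gamma$ on these vertices, and so do the traces of its columns. The two matchings have no common edge, because
a row and a column share only one vertex. Their union contains a cycle of length at most $2r$, a contradiction.

Lazebnik, Ustimenko and Woldar~\cite{LUW} proved $g_r(m)=\Omega(m^{1+2/(3r-2)})$. The incidence graphs of projective
planes, generalized quadrangles and generalized hexagons give $g_r(m)=\Omega(m^{1+1/r})$ for $r=2,3,5$, see
Benson~\cite{B}. The theorem follows. \qed

\subsection{Powers of two, the proof of (\ref{eq:two})}\label{ss:two}

Let $r=2^m$ and index the colours by $Z_2^m$. Let $E$ consist of elements $R_u$ and $C_u$ for $u\in Z_2^m$.
For $t\in[m]$ and $i\in Z_2$ define $f_{t,i}:E\to Z_2$ by
$$f_{t,i}(R_u):=u_t,\qquad f_{t,i}(C_u):=u_t+i.$$
Starting from the trivial pattern, make one cut for each of the $2m$ pairs $(t,i)$. In this cut $X=f_{t,i}^{-1}(0)$,
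and $A$ consists of all current vertices whose colour $g$ has $g_t=i$.

Each colour is fixed in exactly $m$ cuts, so all final weights equal $2^m=r$. The final partition of colour $g$
groups the elements of $E$ by the vector $(f_{t,g_t})_{t\in[m]}$. This vector is $u$ at $R_u$ and $v+g$ at $C_v$.
So the blocks of colour $g$ are the pairs $\{R_u,C_{u+g}\}$, and every pair $\{R_u,C_v\}$ is a block of exactly one colour.
Hence the final hypergraph is $\Grr$, and Theorem~\ref{th:cut} applies with $w=r$. \qed

\subsection{All uniformities, the proof of Theorem~\ref{th:main}}\label{ss:all}

By (\ref{eq:old}) we may suppose that $r\ge7$. Every integer at least 24 can be written as $3r'+j$ with $r'\ge7$ and
$j\in\{3,4,5\}$. So Lemma~\ref{le:layer} provides marked squares $L_0,L_1,\dots,L_h$, each obtained from the previous one,
where $L_0$ has order between 7 and 23, $L_h$ has order $r$, and $h\le\log_3r$. Iterating $\pi$ assigns to every line and every role
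of $L_h$ an {\em ancestor} in each $L_t$.

Put $E:=E(L_h)$ and use the symbols of $L_h$ as colours. For $0\le t\le h$ define a pattern $\cP^t$ on $E$ as follows.
Two lines lie in the same block of $\cP^t_g$ if their ancestors in $L_t$ lie in the same block of the ancestor of $g$.
Let $\cP^{-1}$ be the trivial pattern. By (L1), $\cP^t_g$ refines $\cP^{t-1}_g$ for all $t\ge0$ and all $g$.
The vertices of $\cP^h$ correspond to the cells of $L_h$, so the rows and the columns form a grid in $H(\cP^h)$.

We claim that $\cP^t$ can be obtained from $\cP^{t-1}$ by a bounded number of cuts. Give each element of $E$ the label of its
ancestor in $L_t$. For $t=0$ let each of the at most 49 lines of $L_0$ be its own label. For a set $\Lambda$ of labels let
$X_\Lambda$ be the set of elements of $E$ with a label in $\Lambda$. Let $B$ be a block of $\cP^t_g$ and let $B'$ be the block of
$\cP^{t-1}_g$ containing it. By (L2), and trivially if $t=0$,
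\begin{equation}\label{eq:label}
 B=B'\cap X_\Lambda\quad\mbox{for some set $\Lambda$ of two or three labels.}
\end{equation}

Go through all sets $\Lambda$ of two or three labels, in any order. For each of them make the cut with $X=X_\Lambda$, where $A$
consists of those current blocks $D$, of any colour $g$, for which $D\cap X_\Lambda$ is a union of blocks of $\cP^t_g$.
Throughout this process the current partition of colour $g$ refines $\cP^{t-1}_g$ and is refined by $\cP^t_g$.
When the set $\Lambda$ of (\ref{eq:label}) comes up, the current block $D$ containing $B$ satisfies $B\subseteq D\subseteq B'$.
Therefore $D\cap X_\Lambda=B$, so $D\in A$, and $B$ is a block from then on. Thus the process ends at $\cP^t$, as claimed.

The step $t=0$ uses fewer than $49^3$ cuts, and every later step uses at most ${19\choose2}+{19\choose3}=1140$.
So all weights in $\cP^h$ are at most
$$2^{49^3+1140\log_3r}\le r^C$$
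for an absolute constant $C$. Theorem~\ref{th:cut} completes the proof. \qed

\subsection{Triple systems, the proof of Theorem~\ref{th:three}}\label{ss:three}

The lower bound is part of Theorem~\ref{th:lower}. For the upper bound, pass to a three-partite subfamily containing at least
$2/9$ of the edges. So let $\cF\subseteq X\times Y\times Z$, where $X,Y,Z$ are disjoint subsets of $[n]$, and put $K:=n^3/|\cF|$.
It suffices to find a grid when $K^4/n$ is smaller than a suitable constant. We look for nine distinct vertices such that
$$(x_i,y_j,z_k)\in\cF\quad\mbox{whenever }\{i,j,k\}=\{1,2,3\}.$$
The three even permutations then give the rows, and the three odd ones give the columns.

A uniformly random edge has density $K$. By Lemma~\ref{le:density}(b), each of its vertices has density $\preceq K$ given the other two.
Let $(x_1,y_2,z)$ be such an edge. Choose $x_3$ uniformly among the vertices completing $(y_2,z)$ to an edge, and then
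$y_1$ uniformly among those completing $(x_3,z)$ to an edge. Given $z$, the sequence $x_1,y_2,x_3,y_1$ is a Markov chain.
Each of the three edges obtained is uniformly distributed.

Let $(y_3,x_2)$ be a copy of $(y_2,x_3)$ over $(z,x_1,y_1)$. Then $(x_i,y_j,z)\in\cF$ for all $i\ne j$.
For $\{i,j,k\}=\{1,2,3\}$ write $Q_k:=(x_i,y_i,x_j,y_j)$. We claim that
\begin{equation}\label{eq:K4}
 \rho(z,Q_k)\preceq K^4\qquad(k=1,2,3).
\end{equation}

Let $k=1$. We have $\rho(z,x_3,y_2)=K$. Lemma~\ref{le:density}(b) and conditional independence give
\begin{align*}
\rho(y_3,x_2\mid z,x_3,y_2)&\preceq\rho(y_3,x_2\mid z,x_3,y_2,x_1,y_1)=\rho(y_3,x_2\mid z,x_1,y_1)\\
 &\preceq\rho(z,x_1,y_3,x_2,y_1)=K\,\rho(x_2\mid y_3,z)\,\rho(y_1\mid x_2,z)\preceq K^3 .
\end{align*}
Multiplying these proves (\ref{eq:K4}).

Let $k=3$. Conditional independence gives
$$\rho(z,Q_3)=\frac{\rho(z,x_1,y_2,y_1)\,\rho(z,x_2,y_1,x_1)}{\rho(z,x_1,y_1)},$$
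and the denominator is $\succeq 1$. By Lemma~\ref{le:density}(b) and the Markov property,
\begin{align*}
\rho(z,x_1,y_2,y_1)&=K\rho(y_1\mid z,x_1,y_2)\preceq K\rho(y_1\mid z,x_1,y_2,x_3)=K\rho(y_1\mid z,x_3)\preceq K^2,\\
\rho(z,x_2,y_1,x_1)&=K\rho(x_1\mid z,x_2,y_1)\preceq K\rho(x_1\mid z,x_2,y_1,y_3)=K\rho(x_1\mid z,y_3)\preceq K^2.
\end{align*}
This proves (\ref{eq:K4}) for $k=3$. The case $k=2$ follows by exchanging $(y_2,x_3)$ with its copy.

Now keep the six vertices $x_i,y_j$ and choose $z_1,z_2,z_3$ independently, $z_k$ according to the conditional
distribution of $z$ given $Q_k$. Then $(z_k,Q_k)$ is distributed as $(z,Q_k)$, so the six required triples belong to $\cF$.

By (\ref{eq:K4}) and Lemma~\ref{le:density}(b), each coordinate of $(z,Q_k)$ has density $\preceq K^4$ given the other four.
In particular, $z_k$ has density $\preceq K^4$ given the other eight chosen vertices. Apply Lemma~\ref{le:density}(c) to the vectors
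$(z,Q_k)$ and to the vector of all nine vertices. Each of the nine events $x_i=x_j$, $y_i=y_j$, $z_i=z_j$ has probability at most
$\varepsilon+C_\varepsilon K^4/n$. Take $\varepsilon=1/20$. If $C_\varepsilon K^4/n\le1/20$, then with positive probability none of
them occurs, and we have a grid. \qed

\subsection{$A_6$-free sets, the proof of Theorem~\ref{th:A6}}

For large $n$, choose a prime $p\equiv1\pmod3$ with $27p^3\le n$ and $p=\Omega(n^{1/3})$.
Let $N(\xi):=\xi^{p+1}$ be the norm from $F_{p^2}$ to $F_p$. It is a quadratic form over $F_p$ which vanishes only at 0. Consider the paraboloid
$$P:=\{(\xi,N(\xi)):\xi\in F_{p^2}\}\subset F_p^3 .$$
It has $p^2$ points and meets every line in at most two of them. Encode a point $(a_0,a_1,a_2)$, $0\le a_i<p$, by the integer
$1+a_0+3pa_1+9p^2a_2$, and let $M\subseteq[n]$ be the image of $P$. No carries occur in a sum of at most three terms.
So an equality between two sums of two elements of $M$, or between two sums of three, also holds for the corresponding points.

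A three-term progression in $M$ would give three collinear points of $P$. So would an $A_4$, because
$2(x-2a)+(x+a)=3(x-a)$.

Suppose that $M$ contains $x\pm d_k$ for $(d_1,d_2,d_3)=(a,b,-a-b)$, and let $p_k^{\pm}$ be the corresponding points.
The sums $p_k^++p_k^-$ are all equal, and $\sum p_k^+=\sum p_k^-$. Hence there are a point $(\xi,t)$ and vectors $(\eta_k,t_k)$ with
$$p_k^\pm=(\xi,t)\pm(\eta_k,t_k),\qquad \eta_1+\eta_2+\eta_3=0 .$$
Here $\eta_1\ne0$, because $p_1^+\ne p_1^-$ and a point of $P$ is determined by its first component.
From $N(\xi+\eta_k)+N(\xi-\eta_k)=2t$ we get $N(\eta_k)=t-N(\xi)$ for every $k$.
Thus $\omega:=\eta_2/\eta_1$ satisfies $N(\omega)=N(1+\omega)=1$. This means $\omega^{p+1}=1$ and $\omega+\omega^p=-1$, whence $\omega^2+\omega+1=0$.
So $\omega$ has order 3 and $3$ divides $p+1$, contrary to the choice of $p$. \qed

\section{Conclusion}

Define $\delta_r$ by $\limsup_{n\to\infty}\log\ex(n,\Grr)/\log n=r-\delta_r$. It was known that $r^{-r+1}\le\delta_r\le1$. We have shown
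$$r^{-C}\le\delta_r\le1-\frac{2}{3r-2},\qquad \delta_{2^m}\ge2^{-m},\qquad \frac14\le\delta_3\le\frac23 .$$
Our upper bounds on the Tur\'an number come from embedding much more than the grid, so we expect the construction of
Theorem~\ref{th:lower} to be closer to the truth.

\begin{conjecture}
$\ex(n,\Grr)=O(n^{r-1+1/r})$ for every $r$. In particular, $\ex(n,\Gthree)=\Theta(n^{7/3})$.
\end{conjecture}

A natural first step would be to bound $\delta_r$ from below by a positive constant independent of $r$.

\end{document}
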